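\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newcommand{\defeq}{\coloneqq}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cen}{\mathbf Z}
\newcommand{\lrk}{\ell^{\rm rk}}
\newcommand{\lpr}{\ell^{\rm pr}}
\newcommand{\Nrk}{N^{\rm rk}}
\newcommand{\Npr}{N^{\rm pr}}
\newcommand{\dist}[1]{\langle#1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
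\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Normal subgroups of products of compact quasisimple groups]{On the normal subgroup lattice of products and ultraproducts of compact quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schneider and Thom described the normal subgroups of ultraproducts of finite classical quasisimple groups and left the case of compact Lie groups open. We describe all abstract normal subgroups of an arbitrary Cartesian product of compact quasisimple groups, finite or Lie, and compute their commutators. The main tool is a formula, exact up to an absolute factor, for the number of conjugates of one element needed to write another. We deduce that the normal subgroup lattice of an ultraproduct of compact simple Lie groups is distributive if and only if the groups are not projective unitary groups of unbounded rank.
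\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note extends the main theorem of Schneider and Thom \cite{ScT} from ultraproducts of finite groups of Lie type to arbitrary products of compact quasisimple groups. The normal subgroups of an ultraproduct of alternating groups form a chain \cite{EHST}, and Stolz and Thom \cite{StT} proved the same for compact simple Lie groups of bounded rank. They also asserted that one gets a chain for all finite simple groups, and a distributive lattice for Lie groups of unbounded rank. The first assertion was corrected in \cite[Theorem~1]{ScT}: between two explicit normal subgroups, the lattice is the product of a chain and the subgroup lattice of an abelian group. Dowerk and Thom \cite{DT} found a mistake in the argument for Lie groups, and \cite{ScT} lists \cite[Theorem~4.20]{StT} as an open problem. We settle the question of distributivity below.

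We write $g^H$ for the conjugacy class of $g\in H$, $A^{\ast k}$ for the set of products of $k$ elements of $A$, and $[g,h]\defeq ghg^{-1}h^{-1}$. The set $K(g)\defeq g^H(g^{-1})^H$ consists of the conjugates of the commutators $[g,u]$. It is symmetric and contains $1$. Subgroups are never assumed to be closed.

Singular values alone cannot describe normal subgroups, as the following variant of \cite[Example~1]{ScT} shows.

\begin{example}
Let $h_\lambda\in\PU(n)$ be the image of $\diag(\lambda,1,\dots,1)$. A product of $k<n-1$ conjugates of $h_\lambda^{\pm1}$ is the image of a unitary $u$ with $\rank(u-1)\leq k$ and $\det u\in\lambda^{\Z}$. If this product equals $h_\mu$, then $u=\diag(\mu,1,\dots,1)$, so $\mu\in\lambda^\Z$.
\end{example}

There are many further obstructions, which behave like Dixmier traces (Remark~\ref{rmk:dixmier}). All of them are detected by measuring the distance from an element to the elements of small rank.

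A \emph{compact quasisimple group} is a finite quasisimple group or a compact connected Lie group with simple Lie algebra. It is \emph{universal} if it is a Schur cover or simply connected, respectively. Every product of compact quasisimple groups is a central quotient of a product of universal ones, so it suffices to treat the latter. In Section~\ref{sec:aux} we attach to each universal $H$ a degree $n$, a rank $\rk$, a projective rank $\pr$ and bi-invariant metrics $d_s$ ($s\geq1$). These metrics are discrete if $H$ is finite, and are path metrics of Ky Fan norms otherwise. For integers $r\geq0$ put
\[
\lrk_{r,s}(h)\defeq\min_{\rk(f)\leq r}d_s(h,f),\qquad \lrk_r\defeq\lrk_{r,1},\qquad
\lpr_r(h)\defeq\min_{\pr(f)\leq r}d_1(h,f).
\]

Let $(H_i)_{i\in I}$ be a family of such groups, of degrees $n_i$, and $G\defeq\prod_iH_i$. A \emph{profile} is a bounded family $a=(a_{i,j})_{i\in I,j\geq0}$ of non-negative reals which is non-increasing in $j$, vanishes for $j\geq n_i$, and has $a_{i,j}\in\{0,1\}$ if $H_i$ is finite. Each $g\in G$ has the profiles $\lrk(g)\defeq(\lrk_j(g_i))$ and $\lpr(g)\defeq(\lpr_j(g_i))$. Write $a\preceq_kb$ if $a_{i,kj}\leq kb_{i,j}$ for all $i,j$, and $a\preceq b$ if this holds for some integer $k\geq1$. Identify $a$ and $b$ if $a\preceq b\preceq a$. Pointwise maximum, minimum and product turn the set $L$ of classes into a distributive lattice with a multiplication. For lattice ideals $J,J'$ of $L$, let $JJ'$ be the ideal generated by the products $ab$ with $a\in J$, $b\in J'$, and put
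\[
\Nrk(J)\defeq\{g\in G\mid\lrk(g)\in J\},\qquad \Npr(J)\defeq\{g\in G\mid\lpr(g)\in J\}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be the product of any family of universal compact quasisimple groups.
\begin{enumerate}[(i)]
\item A subgroup $N\leq G$ is normal if and only if $\Nrk(J)\leq N\leq\Npr(J)$ for some ideal $J$ of $L$. This ideal is unique, and we denote it by $\ct(N)$. The group $A(J)\defeq\Npr(J)/\Nrk(J)$ is the centre of $G/\Nrk(J)$.
\item For all normal subgroups $M,N$ we have $[M,N]=\Nrk(\ct(M)\ct(N))$. In particular, the perfect normal subgroups are the groups $\Nrk(J)$ with $J^2=J$.
\item The map $\ct$ is a lattice homomorphism onto the distributive lattice of ideals of $L$, split by the lattice embedding $J\mapsto\Nrk(J)$. The normal subgroups correspond bijectively to the pairs $(J,B)$ with $B\leq A(J)$. Here $(J,B)\leq(J',B')$ if and only if $J\subseteq J'$ and the natural map $A(J)\to A(J')$ sends $B$ into $B'$.
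\end{enumerate}
\end{theorem}

For ultraproducts we compute all the groups $A(J)$ in Theorem~\ref{thm:ultra}, and recover \cite[Theorem~1]{ScT} in Remark~\ref{rmk:recover}. We also obtain the following criterion.

\begin{corollary}\label{cor:distr}
The normal subgroup lattice of an ultraproduct $\prod_\U H_i/\Cen(H_i)$ of compact simple groups is distributive, except in the following cases, in which it is not. Along $\U$ we have $n_i\to\infty$, and either $H_i=\SU(n_i)$, or $H_i=\SL_{n_i}(q_i)$ with $(q_i-1)/\gcd(n_i,q_i-1)\to\infty$, or $H_i=\SU_{n_i}(q_i)$ with $(q_i+1)/\gcd(n_i,q_i+1)\to\infty$.
\end{corollary}

Both results rest on a relative bounded generation theorem which is sharp for every pair of elements.

\begin{theorem}\label{thm:gen}
There is an absolute constant $C$ with the following property. Let $H$ be a universal compact quasisimple group and $g,h\in H$. Let $\|h\|_g$ be the least $k\geq1$ with $h\in K(g)^{\ast k}$, and let $\kappa(g,h)$ be the least integer $k\geq1$ such that
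\begin{equation}\label{eq:major}
\lrk_{kr,s}(h)\leq k\sum_{j=r}^{r+s-1}\lpr_j(g)\qquad\text{for all }r\geq0,\ s\geq1,
\end{equation}
where $\min\emptyset=\infty$. Then $C^{-1}\kappa(g,h)\leq\|h\|_g\leq C\kappa(g,h)$.
\end{theorem}

For finite groups this is a short step from \cite{LS,ScT}, and the substance lies in the Lie case. There the closest result is \cite[Theorem~1.1]{DT}, a sufficient condition in $\PU(n)$ in terms of projective singular values, of which $\lpr$ is a variant. It uses only the largest of these values for $h$. Theorem~\ref{thm:gen} also gives a full analogue of the Liebeck--Shalev theorem \cite{LS} for compact Lie groups (Corollary~\ref{cor:cover}).

Several ideas are borrowed. The use of commuting root subgroups comes from \cite{NS,StT,DT}. Sandwich classifications go back to Bass \cite{Bass}; for closed normal subgroups of unitary groups of $C^*$-algebras see \cite{Rob,AD}. Condition \eqref{eq:major} is modelled on the uniform majorization of Kalton and Sukochev \cite{KS}. Arithmetic means of eigenvalues and dyadic decompositions come from the theory of commutators in operator ideals \cite{Kal,DFWW}, and Theorem~\ref{thm:main}(ii) resembles the identity $[\mathcal I,\mathcal J]=[\mathcal{IJ},B(\mathcal H)]$ of \cite{DFWW}.

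We use standard facts on compact Lie groups from \cite{BtD}. The letter $C$ denotes absolute constants, which may change from one occurrence to the next.

\section{Auxiliary metric results}\label{sec:aux}

Let $H$ be a universal compact quasisimple group. We call $H$ \emph{large} if it occurs in the following list with $n\geq20$:
\begin{enumerate}[(i)]
\item alternating: the double cover $\widetilde A_n$;
\item finite classical: $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$, $\Spin^\varepsilon_n(q)$ (for even $q$, the last group is $\Omega_n^\pm(q)$ with $n$ even);
\item Lie: $\SU(n)$ (type A), $\Sp(n/2)$ and $\Spin(n)$ (types B, C, D).
\end{enumerate}
Let $h\mapsto\bar h$ be the natural representation on a space $V$ of dimension $n$. It is the rational permutation representation in (i), and is complex unitary in (iii). Its kernel is trivial or of the form $\{1,z\}$. The group $S(H)$ of \emph{quasiscalars} is trivial for $\widetilde A_n$, is $\F_q^\ast$ for $\SL_n(q)$, is the group of scalars of norm one for $\SU_n(q)$ and $\SU(n)$, and is $\{\pm1\}$ otherwise. Put
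\[
\rk(h)\defeq\rank(\bar h-1),\qquad\pr(h)\defeq\min_{\lambda\in S(H)}\rank(\bar h-\lambda),
\]
with the single exception $\rk(z)\defeq1$.

All other $H$ are \emph{small}. There are finitely many small Lie groups. By the classification of finite simple groups, the small finite groups are, with finitely many exceptions, of Lie type and bounded rank, and their centres have bounded order. For small $H$ put $n\defeq1$, and let $\rk$ and $\pr$ be the indicator functions of $H\setminus\{1\}$ and $H\setminus\Cen(H)$. For a small Lie group, $h\mapsto\bar h$ denotes the complexified adjoint representation.

In all cases $\rk$ and $\pr$ are symmetric subadditive class functions with $\pr\leq\rk\leq n$. They vanish exactly on $\{1\}$ and on $\Cen(H)$, respectively.

If $H$ is finite, put $d_s(g,h)\defeq1$ for $g\neq h$. If $H$ is a Lie group, let $\|X\|_{(s)}$ be the sum of the $\min\{s,n\}$ largest singular values of an operator $X$. This defines an $\Ad$-invariant norm on the Lie algebra, and $d_s$ is the associated path metric. Note that $\|\bar g-\bar h\|_{(s)}\leq d_s(g,h)$. We abbreviate $d\defeq d_1$ and $\|\cdot\|\defeq\|\cdot\|_{(1)}$. The functions $\lrk_{r,s}$ and $\lpr_r$ are symmetric class functions, $\lpr_r\leq\lrk_r$, and bi-invariance gives
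\begin{equation}\label{eq:subadd}
\lrk_{r+r',s}(gh)\leq\lrk_{r,s}(g)+\lrk_{r',s}(h),\qquad \lpr_{r+r'}(gh)\leq\lpr_r(g)+\lpr_{r'}(h).
\end{equation}

For a Lie group $H$, fix a maximal torus $T$ with Lie algebra $\ttt$ and Weyl group $W$. Roots $\alpha$ are normalized so that $\Ad(\exp x)$ has the eigenvalues $e^{\ii\alpha(x)}$. Every $h$ is conjugate to $\exp x(h)$ for a unique point $x(h)$ of the alcove $\Delta\defeq\{x\in\ttt\mid0\leq\alpha(x)\leq2\pi\text{ for }\alpha>0\}$, and $x(h)$ is continuous in $h$.

For large $H$ we use the usual coordinates. In type A, $m\defeq n$ and $\ttt$ is the space $\R^m_0$ of vectors with coordinate sum zero. Otherwise $m\defeq\lfloor n/2\rfloor$ and $\ttt=\R^m$. Let $|x|_{(s)}$ be the sum of the $s$ largest numbers $|x_v|$, where $x_v\defeq0$ for $v>m$. Then $|x|_{(s)}\leq\|x\|_{(s)}\leq2|x|_{(s)}$ and $\|x\|=|x|_{(1)}$.

\begin{lemma}\label{lem:alcove}
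If $H$ is a Lie group, then $\|x(g)-x(h)\|_{(s)}\leq d_s(g,h)$ and $d(h,1)=\|x(h)\|\leq2\pi$. If $H$ is also large, then $x(h)$ has at most $\rk(h)$ non-zero coordinates.
\end{lemma}

\begin{proof}
The singular elements form a set of codimension three, so almost every translate of a given piecewise smooth path avoids them. By continuity it suffices to consider a path $\gamma$ of regular elements. Locally $\gamma=u\exp(x)u^{-1}$ with piecewise smooth paths $u$ in $H$ and $x$ in $\Delta$, and
\[
\Ad(u)^{-1}(\gamma^{-1}\dot\gamma)=\dot x+(\Ad(\exp(-x))-1)(u^{-1}\dot u).
\]
Averaging over $\Ad(T)$ kills the second summand, so $\|\dot x\|_{(s)}\leq\|\gamma^{-1}\dot\gamma\|_{(s)}$. This proves the first inequality. The path $t\mapsto\exp(tx(h))$ now shows that $d(h,1)=\|x(h)\|$, and for small $H$ this is at most $2\pi$ by the definition of $\Delta$.

Let $H$ be large and $x=x(h)$. In type A we have $|x_v-x_w|\leq2\pi$ and $\sum x_v=0$. In the other types $|x_v|+|x_w|\leq2\pi$ for $v\neq w$. So either all $|x_v|<2\pi$, and then each non-zero coordinate gives an eigenvalue $e^{\ii x_v}\neq1$, or $x=\pm2\pi e_v$, and then $h\neq1$.
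\end{proof}

For $x\in\ttt$ let $\nu_{r,s}(x)$ be the minimum of $|x-y|_{(s)}$ over all $y\in\ttt$ with $|\supp y|\leq r$. For $x\in\R_0^m$ define $\nu^0_{r,s}(x)$ in the same way with $y\in\R_0^m$. Thus $\nu=\nu^0$ in type A. The next lemma expresses $\lrk$ in terms of eigenvalues.

\begin{lemma}\label{lem:nu}
Let $H$ be a large Lie group.
\begin{enumerate}[(i)]
\item We have $\nu_{r,s}(x(h))\leq\lrk_{r,s}(h)$, and $\lrk_{2r,s}(\exp x)\leq2\nu_{r,s}(x)$ for all $x\in\ttt$.
\item If $|x_1|\geq|x_2|\geq\cdots$, then $\sum_{v=r+1}^{r+s}|x_v|\leq\nu_{r,s}(x)$, with equality in types B, C, D. If moreover $x\in\R^m_0$, then the same sum is at most $\nu^0_{r,s}(x)$, and $|x_1+\dots+x_r|\leq3\nu^0_{r,r}(x)$ for $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:alcove} and $\rk(\exp y)\leq2|\supp y|$. In (ii) only the last inequality needs an argument. Let $y$ attain $\nu^0_{r,r}(x)$, and put $E\defeq\{v\in\supp y\mid v>r\}$. As $y$ has sum zero,
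\[
\sum_{v\leq r}x_v=\sum_{v\leq r}(x_v-y_v)+\sum_{v\in E}(x_v-y_v)-\sum_{v\in E}x_v,
\]
and each sum on the right has modulus at most $\nu^0_{r,r}(x)$.
\end{proof}

\begin{lemma}\label{lem:onetotwo}
For every $H$ we have $\lrk_{4r,s}(h)\leq14\sum_{j=r}^{r+s-1}\lrk_j(h)$.
\end{lemma}

\begin{proof}
If $H$ is finite or small, then $d_s=d$ and there is nothing to prove. Otherwise put $b_j\defeq\lrk_j(h)$, and order the coordinates of $x=x(h)$ by decreasing modulus. Then $|x_{j+1}|\leq b_j$ by Lemma~\ref{lem:nu}. Assume $2r<m$, as otherwise the left side vanishes. Let $y$ consist of the first $2r$ coordinates of $x$, followed by zeros. In type A, subtract from these $2r$ coordinates their mean, which has modulus at most $3b_{2r}$ by Lemma~\ref{lem:nu}. Then
\[
\nu_{2r,s}(x)\leq|x-y|_{(s)}\leq3\min\{s,2r\}b_{2r}+\sum_{j=2r}^{2r+s-1}b_j\leq7\sum_{j=r}^{r+s-1}b_j.
\]
Now apply Lemma~\ref{lem:nu}(i).
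\end{proof}

\begin{lemma}\label{lem:comm}
For every $H$ we have $\lrk_{4r}([g,h])\leq2\lpr_r(g)\lpr_r(h)$.
\end{lemma}

\begin{proof}
Write $g=f_1g'$ and $h=f_2h'$ with $\pr(f_1),\pr(f_2)\leq r$, $d(g',1)=\lpr_r(g)$ and $d(h',1)=\lpr_r(h)$. The element $f\defeq[g,h][g',h']^{-1}$ has $\rk(f)\leq4r$. This is clear if $r=0$ or $H$ is small. Otherwise it holds because $f$ is a product of conjugates of $f_1,f_2,f_1^{-1},f_2^{-1}$, in which the quasiscalars cancel.

It remains to show that $d([g',h'],1)\leq2d(g',1)d(h',1)$, which is trivial for finite $H$. For a Lie group write $g'=\exp X$ with $\|X\|=d(g',1)$, and put $X'\defeq\Ad(h')X$. The path $t\mapsto\exp(tX)\exp(-tX')$ joins $1$ to $[g',h']$ and has speed $\|X-X'\|\leq2\|X\|\,\|\bar h'-1\|$.
\end{proof}

For a root $\alpha$ let $\phi_\alpha\colon\SU(2)\to H$ be the root homomorphism, which sends $\diag(e^{\ii t},e^{-\ii t})$ to $\exp(t\alpha^\vee)$. An element of $\SU(2)$ has \emph{angle} $t\in[0,\pi]$ if its eigenvalues are $e^{\pm\ii t}$. For large $H$, let $\phi_j$ ($j\geq0$) belong to the root $x_{2j+1}-x_{2j+2}$. The images of the $\phi_j$ commute.

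In the next lemma, profiles refer to the family consisting of $H$ alone.

\begin{lemma}\label{lem:blocks}
For any profiles $a,b$ with values in $[0,1]$ there are $g,h\in H$ with
\[
\lrk(g)\preceq_Ca,\quad\lrk(h)\preceq_Cb,\quad\max\{a,b\}\preceq_C\lpr(gh),\quad ab\preceq_C\lpr([g,h]).
\]
\end{lemma}

\begin{proof}
Suppose first that $H$ is large, and put $p\defeq\lfloor n/8\rfloor\geq n/16$. There are a decomposition $V=V_0\oplus\dots\oplus V_{p-1}\oplus V'$ with $\dim V_j\leq4$ and subgroups $B_j\leq\bar H$ such that $B_j$ acts faithfully on $V_j$ and trivially on the other summands. Here $B_j$ is $A_4$, a root subgroup $\SL_2(q)$, or the image of $\phi_j$. Note that $\dim V'\geq n/2$.

If $H$ is finite, choose non-commuting $\beta_j,\gamma_j\in B_j$. Let $g$ and $h$ be lifts of $\prod_{j<p}\beta_j^{a_j}$ and $\prod_{j<p}\gamma_j^{b_j}$, lifting $1$ to $1$. An element of $\prod B_j$ with $t$ non-trivial components has rank and projective rank between $t$ and $4t$. The four claims follow.

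If $H$ is a Lie group, consider $f=\prod_{j<p}\phi_j(f_j)$, where the $f_j$ have angles $2\geq t_0\geq t_1\geq\cdots$, and put $t_j\defeq0$ for $j\geq p$. Clearly $\lrk_{4j}(f)\leq t_j$. We claim that $\lpr_j(f)\geq\sin(t_j/2)$. Suppose that $\rank(\bar f'-\lambda)\leq j<p$ and $\delta\defeq d(f,f')$. The kernel of $\bar f'-\lambda$ contains a unit vector of $V'$, so $|\lambda-1|\leq\delta$. It also contains a unit vector $w\in V_0\oplus\dots\oplus V_j$, so $2\sin(t_j/2)\leq|(\bar f-1)w|\leq2\delta$. This proves the claim.

Now view $\SU(2)$ as the unit quaternions, and let $g$ and $h$ have the components $\cos a_j+\mathbf i\sin a_j$ and $\cos b_j+\mathbf j\sin b_j$. The components of $gh$ have angles $\arccos(\cos a_j\cos b_j)\geq\max\{a_j,b_j\}$. Those of $[g,h]$ have angles $2\arcsin(\sin a_j\sin b_j)\geq a_jb_j$. Both sequences are non-increasing and at most $2$, so the four claims follow.

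For a small Lie group use the same quaternions and a single $\phi_\alpha$. If $f\in\SU(2)$ has angle $t\leq2$, then $\lrk_0(\phi_\alpha(f))\leq3t$ and $\lpr_0(\phi_\alpha(f))\geq\|\Ad\phi_\alpha(f)-1\|\geq2\sin t$. For a small finite group take $g=\beta^{a_0}$ and $h=\gamma^{b_0}$, where $[\beta,\gamma]$ is not central.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $H=\SU(n)$ be large. Every $g\in H$ is conjugate to a matrix $\lambda\diag(e^{\ii y_1},\dots,e^{\ii y_n})$ with $|\lambda|=1$ and $|y_{j+1}|\leq5\lpr_{\lfloor j/2\rfloor}(g)$ for $0\leq j<n$.
\end{lemma}

\begin{proof}
Put $\ell_j\defeq\lpr_j(g)$. There is a quasiscalar $\lambda_j$ such that $g-\lambda_j$ has norm at most $\ell_j$ on a subspace of codimension at most $j$. So all but at most $j$ eigenvalues of $g$ are within $\ell_j$ of $\lambda_j$. Let $j_0\defeq\lfloor(n-1)/2\rfloor$ and $\lambda\defeq\lambda_{j_0}$. For $j\leq j_0$ we have $j+j_0<n$, so some eigenvalue is within $\ell_j$ of both $\lambda_j$ and $\lambda$. Hence all but at most $j$ eigenvalues are within $3\ell_j$ of $\lambda$, and thus within angle $5\ell_j$ of it. Order the eigenvalues by decreasing distance from $\lambda$.
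\end{proof}

\section{Relative bounded generation in universal compact quasisimple groups}\label{sec:gen}

In this section we prove Theorem~\ref{thm:gen}. Its core is a statement about vectors. An \emph{edge} of weight $|t|$ is a vector $t(e_v-e_w)\in\R^m$ with $v\neq w$. Let $a_0\geq a_1\geq\dots\geq0$. A vector is \emph{$a$-elementary} if, after a permutation of the coordinates, it equals $\sum_jt_j(e_{2j+1}-e_{2j+2})$ with $|t_j|\leq a_j$.

\begin{lemma}\label{lem:flow}
Assume that $a_j=0$ for $j\geq m/2$. Let $x\in\R_0^m$ and an integer $k\geq1$ satisfy $\nu^0_{kr,s}(x)\leq k\sum_{j=r}^{r+s-1}a_j$ for all $r\geq0$, $s\geq1$. Then $x$ is a sum of $256k$ $a$-elementary vectors.
\end{lemma}

\begin{proof}
The hypothesis persists when $k$ is increased. So we assume $k=2^l$ and prove the bound $128k$. We may also assume $x\neq0$ and $|x_1|\geq|x_2|\geq\cdots$. For $i\geq0$ put
\[
b_i\defeq a_{2^i-1},\qquad c_i\defeq2^ib_i,\qquad m_i\defeq k(2^i-1),\qquad\sigma_i\defeq x_1+\dots+x_{m_i},
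\]
and write $c(R)\defeq\sum_{i\in R}c_i$. For $p\leq p'$ we have
\begin{equation}\label{eq:dyadic}
\sum_{j=2^p-1}^{2^{p'+1}-2}a_j\leq c([p,p']).
\end{equation}
Call $i$ a \emph{scale} if $b_i>0$, and call $v$ a \emph{terminal} if $x_v\neq0$. For a terminal $v$ define $i(v)$ by $m_{i(v)}<v\leq m_{i(v)+1}$. By Lemma~\ref{lem:nu}(ii), $|x_v|\leq kb_{i(v)}$. So
\[
\Lambda_v\defeq\{i\mid i(v)\leq i\leq i(v)+l,\ |x_v|\leq2kb_i\}
\]
is an interval of scales with minimum $i(v)$.

\emph{Step 1: two estimates.} We claim that for $p\leq p'$
\begin{equation}\label{eq:hall}
\sum_{\Lambda_v\subseteq[p,p']}|x_v|\leq2k\,c([p,p']),\qquad|\sigma_p|\leq3k\,c([p,p+l]).
\end{equation}
The second estimate follows from Lemma~\ref{lem:nu}(ii), from the hypothesis with $r=2^p-1$ and $s=m_p$, and from \eqref{eq:dyadic}. For the first, let $w=m_p+s$ be the largest terminal occurring in the sum. The sum is at most
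\[
M\defeq\sum_{m_p<v\leq w}|x_v|\leq k\sum_{j=2^p-1}^{2^p-2+s}a_j.
\]
As $p'+1\notin\Lambda_w$, there are two cases. If $i(w)+l\leq p'$, then $2^p-2+s\leq w-1\leq2^{p'+1}-2$, and \eqref{eq:dyadic} applies. Otherwise $|x_w|>2kb_{p'+1}$, and then $M\leq k\,c([p,p'])+ksb_{p'+1}\leq k\,c([p,p'])+M/2$.

\emph{Step 2: a flow.} Join each terminal $v$ to the scales in $\Lambda_v$, and join two scales if they differ by at most $l+1$. Give $v$ the capacity $|x_v|$ and the scale $i$ the capacity $5kc_i$. We claim that there is a flow of value $P\defeq\frac12\sum|x_v|$ from the positive terminals, through scales, to the negative terminals. Let $U$ be a set of terminals and $R$ a set of scales which together meet every such path. By the max-flow min-cut theorem we must show that $\sum_{v\in U}|x_v|\geq P-5k\,c(R)$.

Let $D_1<\dots<D_t$ be the connected components of the graph on the scales outside $R$. Each $\Lambda_v$ meets at most one of them. Let $T_u$ be the set of terminals for which $\Lambda_v$ meets $D_u$, and let $T_0$ be the set of those with $\Lambda_v\subseteq R$. Applying \eqref{eq:hall} to the maximal intervals of $R$ gives $\sum_{T_0}|x_v|\leq2k\,c(R)$.

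For $1\leq u<t$ put $p_u\defeq1+\max D_u$. The intervals $[p_u,p_u+l]$ are disjoint subsets of $R$, so $\sum_{1\leq u<t}|\sigma_{p_u}|\leq3k\,c(R)$. Put also $p_0\defeq0$ and $p_t\defeq\infty$. For $u\geq1$ and $v\in T_u$ we have $p_{u-1}\leq i(v)<p_u$. So $T_u$ lies in the interval $(m_{p_{u-1}},m_{p_u}]$, and all other terminals in this interval belong to $T_0$. Since $x$ has sum zero, it follows that
\[
\sum_{u\geq1}\Bigl|\sum_{v\in T_u}x_v\Bigr|\leq\sum_{v\in T_0}|x_v|+2\sum_{1\leq u<t}|\sigma_{p_u}|\leq8k\,c(R).
\]
For each $u\geq1$, the set $U$ contains all positive or all negative terminals of $T_u$. Therefore
\[
\sum_{v\in U}|x_v|\geq\frac12\sum_{u\geq1}\Bigl(\sum_{v\in T_u}|x_v|-\Bigl|\sum_{v\in T_u}x_v\Bigr|\Bigr)\geq P-k\,c(R)-4k\,c(R).
\]

So the flow exists. Let $f_{v,i}$ be the net flow from $v$ to $i$, and $\varphi_{i,i'}=-\varphi_{i',i}$ the net flow from $i$ to $i'$. The numbers $f_{v,i}$ have the sign of $x_v$, and
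\[
\sum_if_{v,i}=x_v,\qquad\sum_vf_{v,i}=\sum_{i'}\varphi_{i,i'},\qquad\sum_v|f_{v,i}|+\sum_{i'}|\varphi_{i,i'}|\leq10kc_i.
\]

\emph{Step 3: decomposition by scales.} A scale $i$ satisfies $2^i-1<m/2$, so the vector $\omega_i\defeq2^{-i}\sum_{2^i\leq v<2^{i+1}}e_v$ lies in $\R^m$. Put
\[
y^i\defeq\sum_vf_{v,i}e_v-\sum_{i'}\varphi_{i,i'}\,\omega_{\max\{i,i'\}}.
\]
Then $y^i\in\R_0^m$ and $\sum_iy^i=x$. Moreover $\sum_v|y^i_v|\leq10kc_i$, and $y^i$ is supported in $[1,4k2^i]$.

Fix $v$ and let $2^j\leq v<2^{j+1}$. Then $y_v^i\neq0$ only if $i\in\Lambda_v$ or $j-l-1\leq i\leq j$, that is, for at most $2l+3\leq3k$ scales. Also
\[
\sum_i\frac{|y^i_v|}{b_i}\leq\sum_{i\in\Lambda_v}\frac{|f_{v,i}|}{b_i}+2^{-j}\sum_{i<j}|\varphi_{i,j}|\Bigl(\frac1{b_i}+\frac1{b_j}\Bigr)\leq2k+20k,
\]
where the second sum is absent if $j$ is not a scale. Cut each non-zero $y_v^i$ into $\lceil|y^i_v|/b_i\rceil$ equal pieces. Then the scale $i$ has at most $14k2^i$ pieces, and each coordinate $v$ has at most $25k$ pieces in total.

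\emph{Step 4: edges.} The pieces of scale $i$ have modulus at most $b_i$ and sum zero. Order them as $t_1,t_2,\dots$, always choosing a piece whose sign is opposite to that of the current partial sum, if the latter is non-zero. Then all partial sums have modulus at most $b_i$. If $t_u$ belongs to the coordinate $v_u$, summation by parts gives
\[
y^i=\sum_u(t_1+\dots+t_u)(e_{v_u}-e_{v_{u+1}}).
\]
So $y^i$ is a sum of at most $14k2^i$ edges of weight at most $b_i$. Over all scales, each coordinate occurs in at most $50k$ edges.

Give the edges of scale $0$ the label $0$. Distribute the labels $2^{i-1},\dots,2^i-1$ evenly among the edges of scale $i\geq1$. Each label $j$ is then used at most $28k$ times, and only on edges of weight at most $a_j$. Every edge shares a coordinate or a label with fewer than $128k$ others. So we can colour the edges greedily with $128k$ colours such that edges of the same colour have disjoint supports and distinct labels. The sum over each colour class is $a$-elementary.
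\end{proof}

Next we produce elementary vectors from $g$. Write $\dist t$ for the distance from $t\in\R$ to $2\pi\Z$. Let $g=\exp x$ with $x\in\ttt$, and let $\alpha$ be a root. Then $[g,\phi_\alpha(u)]=\phi_\alpha([D,u])$, where $D\defeq\diag(e^{\ii\alpha(x)/2},e^{-\ii\alpha(x)/2})$. The angle of $[D,u]$ is $0$ for $u=1$ and $\dist{\alpha(x)}$ for a Weyl element $u$, so it takes all values in between. Hence
\begin{equation}\label{eq:su2}
\exp(t\alpha^\vee)\in K(g)\qquad\text{whenever }|t|\leq\dist{\alpha(x)}.
\end{equation}
All conjugations involved take place in the image of $\phi_\alpha$. So we can do this simultaneously for several roots whose subgroups commute, and still obtain a single element of $K(g)$.

\begin{lemma}\label{lem:extract}
Let $H$ be a large Lie group and $g\in H$. There is a sequence $a$ as in Lemma~\ref{lem:flow} such that $\lpr_{6j}(g)\leq4a_j$ for all $j$, and $\exp y\in K(g)^{\ast3}$ for every $a$-elementary vector $y$.
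\end{lemma}

\begin{proof}
Assume $g=\exp x$ and put $p\defeq\lfloor(m-1)/2\rfloor$, so that $6p\geq n$. Choose $p$ disjoint pairs of coordinates successively, each time maximizing $\dist{x_v\pm x_w}$ among the unused coordinates. In type A only the minus sign is allowed. After applying an element of $W$ we may assume that
\[
a_j\defeq\dist{x_{2j+1}-x_{2j+2}}\geq\dist{x_v\pm x_w}\qquad\text{for }j<p\text{ and }2j<v<w\leq m.
\]
In type D the unused coordinate $m$ serves to correct the parity of the sign changes. Put $a_j\defeq0$ for $j\geq p$. By the simultaneous form of \eqref{eq:su2}, $\exp y\in K(g)$ for every $a$-elementary $y$.

Fix $j<p$. In type A choose $y\in\R^m$ with $y_v=0$ for $v\leq2j$, and with $y_v\equiv x_v-x_m\pmod{2\pi}$ and $|y_v|\leq a_j$ for $v>2j$. Subtract from $y$ its mean. Then $f\defeq\exp(x-y)$ has $\pr(f)\leq2j$ and $d(g,f)\leq2a_j$.

In the other types $\dist{2x_m}\leq2a_j$, so $\dist{x_m-\theta}\leq a_j$ for some $\theta\in\{0,\pi\}$. Hence $\dist{x_v-\theta}\leq2a_j$ for all $v>2j$. Moving these coordinates into $\theta+2\pi\Z$ gives an element $f$ with $d(g,f)\leq2a_j$. It satisfies $\pr(f)\leq4j$, except in type B with $\theta=\pi$, where $\pr(f)\leq4j+1$.

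This proves $\lpr_{6j}(g)\leq2a_j$, unless $j=0$, the type is B and $\theta=\pi$. In that case we are done by Lemma~\ref{lem:alcove} if $a_0\geq\pi/2$. Otherwise $\dist{x_m}\geq\pi/2$. Then \eqref{eq:su2} for the short root $x_m$, whose coroot is $2e_m$, gives $\exp(te_v)\in K(g)$ for all $v$ and $|t|\leq\pi$. So we may replace $a_0$ by $\pi$ at the cost of two more factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Suppose that $h=h_1\cdots h_k$ with $h_u\in K(g)$. By Lemmas~\ref{lem:alcove} and \ref{lem:comm}, $\lrk_{4j}(h_u)\leq4\pi\lpr_j(g)$. So \eqref{eq:subadd} and Lemma~\ref{lem:onetotwo} give
\[
\lrk_{16kr,s}(h)\leq14\sum_{u=1}^k\sum_{j=4r}^{4r+s-1}\lrk_j(h_u)\leq224\pi k\sum_{j=r}^{r+s-1}\lpr_j(g).
\]
Hence $\kappa(g,h)\leq704\|h\|_g$.

For the converse let $k\defeq\kappa(g,h)<\infty$. If $g$ is central, then \eqref{eq:major} forces $h=1$. So assume that $g$ is not central.

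\emph{Large Lie groups.} Let $x\defeq x(h)$ and take $a$ from Lemma~\ref{lem:extract}. By Lemma~\ref{lem:nu}(i), and by \eqref{eq:major} with $6r$ in place of $r$,
\[
\nu_{24kr,s}(x)\leq\nu_{6kr,s}(x)\leq k\sum_{j=6r}^{6r+s-1}4a_{\lfloor j/6\rfloor}\leq24k\sum_{j=r}^{r+s-1}a_j.
\]
In type A, Lemmas~\ref{lem:flow} and \ref{lem:extract} now give $\|h\|_g\leq Ck$.

In the other types split the coordinates into three sets of size less than $m/2$. For each set $E$ choose an injection $v\mapsto v'$ of $E$ into its complement. The part of $x$ supported in $E$ is the sum of the two vectors $\frac12\sum_{v\in E}x_v(e_v\pm e_{v'})$. Both have a zero coordinate, so both are $W$-conjugate to $x'\defeq\frac12\sum_{v\in E}x_v(e_v-e_{v'})$. Deleting the $r$ heaviest edges of $x'$ shows that $\nu^0_{2r,s}(x')\leq\nu_{r,s}(x)$. So Lemma~\ref{lem:flow} applies to $x'$ with $48k$ in place of $k$, and again $\|h\|_g\leq Ck$.

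\emph{Small Lie groups.} Here \eqref{eq:major} says that $\|x(h)\|\leq k\,d(g,\Cen(H))$. As there are only finitely many groups, constants may depend on $H$. Let $\alpha$ maximize $\theta\defeq\dist{\alpha(x(g))}$. The element $\exp y$ is central whenever all simple roots take values in $2\pi\Z$ at $y$, so $d(g,\Cen(H))\leq C\theta$. The $W$-orbit of $\alpha^\vee$ spans $\ttt$. Hence $x(h)$ is a sum of at most $Ck$ conjugates of vectors $t\alpha^\vee$ with $|t|\leq\theta$, and \eqref{eq:su2} applies.

\emph{Large finite groups.} Put $r\defeq\pr(g)$. Then \eqref{eq:major} says that $\rk(h)\leq kr$. We use the following facts, which are \cite[Lemmas~5--7]{ScT} and rest on \cite{LS}. Let $g_1\in H$ be non-central.
\begin{enumerate}[(a)]
\item $(\bar g_1^{\bar H})^{\ast t}=\bar H$ for all $t\geq Cn/\pr(g_1)$.
\item If $\rk(g_1)\leq n/2$, then $\bar h\in(\bar g_1^{\bar H})^{\ast t}$ for all $t\geq C\max\{\rk(h)/\rk(g_1),1\}$.
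\end{enumerate}
(The length functions of \cite{ScT} agree with $\rk/n$ and $\pr/n$ up to a factor $2$.) If $r\geq n/8$, then (a) shows that a bounded power of $K(g)$ maps onto $\bar H$.

If $r<n/8$, we claim that $K(g)$ contains an element $g_1$ of rank $2r$. For $\widetilde A_n$ take the commutator with a permutation which moves the support of $\bar g$ off itself. For a classical group let $\rank(\bar g-\lambda)=r$. There is a $\bar g$-invariant decomposition $V=U\oplus U'$, orthogonal if there is a form, such that $2\leq\dim U\leq2r$ and $\bar g=\lambda$ on $U'$. There is also an element $u\in\bar H$ which interchanges $U$ with a subspace $U_1\leq U'$ and preserves a complement $U_2$ of $U_1$ in $U'$. Both statements are linear algebra for $\SL_n(q)$, and follow from \cite[Lemmas~2 and~3]{ScT} otherwise. The map $[\bar g,u]-1$ has rank $r$ on each of $U$ and $U_1$ and vanishes on $U_2$. This proves the claim, and (b) applies to $g_1$.

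In both cases $\bar h$ lies in the image of a power of $K(g)$ with exponent at most $Ck$. It remains to produce $z$, if it exists. There is an element $w$ of rank $2$ with $w^2=z$, namely a lift of $(12)(34)$, or the Clifford product of two orthonormal vectors. By what we have shown, $w$ or $wz$ lies in a bounded power of $K(g)$. Hence so does $z=w^2=(wz)^2$.

\emph{Small finite groups.} Let $Q\defeq H/\Cen(H)$. By \cite[Theorem~1.1]{LS}, a non-trivial class $B$ of $Q$ satisfies $B^{\ast t}=Q$ for $t\geq C\log|Q|/\log|B|$, and this ratio is bounded in bounded rank. So a bounded power $Y$ of $K(g)$ maps onto $Q$. Then $Y$ is symmetric, generates $H$, and has density at least $1/|\Cen(H)|$. A geodesic of length $3|\Cen(H)|$ in the Cayley graph of $Y$ would give $|\Cen(H)|+1$ disjoint translates of $Y$. Thus $Y^{\ast3|\Cen(H)|}=H$.
\end{proof}

\begin{corollary}\label{cor:cover}
The following hold up to absolute factors.
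\begin{enumerate}[(i)]
\item For $h\neq1$, the least number of conjugates of $g^{\pm1}$ with product $h$ is $\min_{t\in\Z}\bigl(|t|+\kappa(g,hg^{-t})\bigr)$.
\item If $H$ is a Lie group and $g$ is not central, then the diameter of $H$ with respect to $g^H\cup(g^{-1})^H$ is $1/\delta(g)$, where $\delta(g)\defeq\frac1n\sum_j\lpr_j(g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A product of $k$ conjugates of $g^{\pm1}$ lies in $K(g)^{\ast k}g^t$ for some $|t|\leq k$. Conversely, every element of $K(g)^{\ast k}g^t$ is a product of $2k+|t|$ such conjugates. This gives (i).

For (ii) let $k\geq4\pi/\delta(g)$. The left side of \eqref{eq:major} vanishes if $kr\geq n$, and is always at most $2\pi\min\{s,n\}$. For $kr<n$, monotonicity shows that the right side is at least $k\min\{s,n\}(\delta(g)-2\pi/k)$. So $\kappa(g,h)\leq k$ for all $h$.

Conversely, if the diameter is $k$, then $K(g)^{\ast k}$ contains all commutators, and hence all of $H$ by Got\^o's theorem \cite[Corollary~6.56]{HM}. The Haar integral of $\bar h$ is zero, so some $h$ has $d_n(h,1)\geq\|\bar h-1\|_{(n)}\geq n$. Now \eqref{eq:major} with $r=0$ and $s=n$ gives $1\leq Ck\delta(g)$.
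\end{proof}

\begin{remark}
For $g\in\SU(n)$, Lemma~\ref{lem:scalar} gives $\ell(g)\leq C\delta(g)$, where $\ell(g)$ is the distance from $g$ to the unitary scalars in the normalized trace norm. So $C/\ell(g)$ conjugates of $g^{\pm1}$ suffice to write any element. The bound obtained from \cite{DT} has an extra factor $|\log\ell(g)|$.
\end{remark}

\section{The lattice of normal subgroups of a product of compact quasisimple groups}\label{sec:prod}

We return to $G=\prod_iH_i$. By \eqref{eq:subadd}, $\Nrk(J)\leq\Npr(J)$ are normal subgroups for every ideal $J$. For $N\trianglelefteq G$ let $\ct(N)\subseteq L$ be the set of classes of the profiles $\lpr(g)$ with $g\in N$.

\begin{lemma}\label{lem:member}
If $g\in N\trianglelefteq G$ and $h\in G$ satisfy $\lrk(h)\preceq\lpr(g)$, then $h\in N$.
\end{lemma}

\begin{proof}
Let $\lrk(h)\preceq_k\lpr(g)$. By Lemma~\ref{lem:onetotwo}, for all $i,r,s$,
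\[
\lrk_{4kr,s}(h_i)\leq14\sum_{j=kr}^{kr+s-1}\lrk_j(h_i)\leq14k^2\sum_{j=r}^{r+s-1}\lpr_j(g_i).
\]
By Theorem~\ref{thm:gen} there is $k'$ with $h_i\in K(g_i)^{\ast k'}$ for all $i$. Hence $h\in K(g)^{\ast k'}\subseteq N$.
\end{proof}

\begin{lemma}\label{lem:level}
For $N\trianglelefteq G$, the set $\ct(N)$ is an ideal, and $\Nrk(\ct(N))\leq N\leq\Npr(\ct(N))$. For every ideal $J$ we have $\ct(\Nrk(J))=\ct(\Npr(J))=J$.
\end{lemma}

\begin{proof}
Every profile $a$ is equivalent to $\min\{a,1\}$, so Lemma~\ref{lem:blocks} can be applied in each coordinate to any two classes $a,b\in L$. By \eqref{eq:subadd}, the resulting elements $g,h\in G$ satisfy $\lpr(gh)=\max\{a,b\}$ in $L$. If $a$ and $b$ lie below members of $\ct(N)$, then $g,h\in N$ by Lemma~\ref{lem:member}, so $\max\{a,b\}\in\ct(N)$. Thus $\ct(N)$ is an ideal. The first inclusion is Lemma~\ref{lem:member}, and the second is trivial. If $a=b\in J$, then $gh\in\Nrk(J)$. Hence $J\subseteq\ct(\Nrk(J))\subseteq\ct(\Npr(J))\subseteq J$.
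\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M,N\trianglelefteq G$, $J\defeq\ct(M)$ and $J'\defeq\ct(N)$. Lemma~\ref{lem:comm} gives $[M,N]\leq\Nrk(JJ')$. For $a\in J$ and $b\in J'$, Lemmas~\ref{lem:blocks} and \ref{lem:level} give $g\in M$ and $h\in N$ with $ab\preceq\lpr([g,h])$. So $JJ'\subseteq\ct([M,N])$, and Lemma~\ref{lem:level} yields the opposite inclusion. This proves (ii).

As $\ct(G)=L$ and $LJ=J$, we get $[G,M]=\Nrk(\ct(M))$. In particular $[G,\Npr(J)]=\Nrk(J)$. So every subgroup between $\Nrk(J)$ and $\Npr(J)$ is normal, and by Lemma~\ref{lem:level} its ideal is $J$. If $M/\Nrk(J)$ is the centre of $G/\Nrk(J)$, then $\Nrk(\ct(M))\leq\Nrk(J)$, whence $M\leq\Npr(J)$. Together with Lemma~\ref{lem:level}, this proves (i).

For $M,N,J,J'$ as at the start, \eqref{eq:subadd} gives $\ct(MN)=J\vee J'$. Since $M\cap N$ contains $\Nrk(J)\cap\Nrk(J')=\Nrk(J\cap J')$, we also have $\ct(M\cap N)=J\cap J'$. The subgroup $\Nrk(J)\Nrk(J')$ of $\Nrk(J\vee J')$ has the ideal $J\vee J'$, so these two groups are equal. The description by pairs follows from (i).
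\end{proof}

\begin{remark}
Theorem~\ref{thm:main} describes the abstract normal subgroups of every compact connected group. Such a group is a quotient of $B\times G$, where $B$ is abelian and $G$ is a product of simply connected $H_i$ \cite[Chapter~9]{HM}. By the formula for $[G,M]$, the normal subgroups of $B\times G$ are the subgroups between $\Nrk(J)$ and $B\times\Npr(J)$ for some $J$.
\end{remark}

\section{The lattice of normal subgroups of an algebraic ultraproduct}\label{sec:ultra}

Fix an ultrafilter $\U$ on $I$. Limits and statements about almost all $i$ refer to $\U$. Let $J_0$ be the ideal of profiles with $a_{i,0}=0$ for almost all $i$. Let $J_1$ be the ideal of profiles for which there is $k$ with $a_{i,k}=0$ for almost all $i$. Then $G/\Nrk(J_0)=\prod_\U H_i$, so the normal subgroups of the ultraproduct correspond to the pairs $(J,B)$ with $J\supseteq J_0$. The group $A(L)$ is trivial, and $J_1=L$ if and only if $n_i$ is bounded along $\U$.

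From now on let $J_0\subseteq J\neq L$. Membership in $J$ does not depend on the values of a profile outside a set from $\U$. Call a family $(r_i)$ of integers \emph{$J$-small} if $J$ contains the profile which is $1$ for $j<\min\{|r_i|,n_i\}$ and $0$ otherwise. The $J$-small families form a group, and they satisfy $r_i/n_i\to0$ because $J\neq L$. If $J_1\not\subseteq J$, they vanish for almost all $i$. For $a\in J$ and $\varepsilon>0$, the numbers $|\{j\mid a_{i,j}\geq\varepsilon\}|$ form a $J$-small family.

We speak of the \emph{unitary case} if $H_i=\SU(n_i)$ for almost all $i$ and $n_i\to\infty$. We may then assume that all $H_i$ are large unitary groups. Let $X(J)$ be the real vector space of families $y=(y_i)$, $y_i\in\R^{n_i}$, which are \emph{dominated} by some $a\in J$, meaning that $|y_{i,j+1}|\leq a_{i,j}$. Let $X_0(J)$ be the subspace of those $y$ whose arithmetic means $(y_{i,1}+\dots+y_{i,v})/v$ again form an element of $X(J)$. Let $R(J)$ be the image of the $J$-small families in $\prod_\U\Z/n_i\Z$.

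\begin{theorem}\label{thm:ultra}
Let $J_0\subseteq J\neq L$.
\begin{enumerate}[(i)]
\item Outside the unitary case, $A(J)\cong\prod_\U S(H_i)$ if $J_1\subseteq J$, and $A(J)\cong\prod_\U\Cen(H_i)$ otherwise.
\item In the unitary case, $A(J)\cong X(J)/X_0(J)\times\bigl(\prod_\U\Z/n_i\Z\bigr)/R(J)$. Moreover $A(J_1)\cong\prod_\U S(H_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $g\in\Npr(J)$, and suppose first that $n_i\to\infty$. Say that $g_i$ \emph{has scalar} $\lambda\in S(H_i)$ if there is $f$ with $d(g_i,f)<1/5$ and $\rank(\bar f-\lambda)<n_i/5$. For almost all $i$ such a $\lambda$ exists, even with $1/10$ in place of $1/5$. It is unique: for finite $H_i$ we have $f=g_i$, and otherwise two candidates in $\{\pm1\}$ differ by less than $2/5$, as one sees on a common eigenvector. So the scalars define a homomorphism $\varphi\colon\Npr(J)\to\prod_\U S(H_i)$ which is trivial on $\Nrk(J)$.

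If $g_i$ has scalar $1$, then
\begin{equation}\label{eq:scalarone}
\lrk_{5j}(g_i)\leq10\pi\lpr_j(g_i)\qquad\text{for all }j\geq1.
\end{equation}
This is trivial if $j\geq n_i/5$ or $\lpr_j(g_i)\geq1/5$. Otherwise uniqueness of the scalar shows that an element $f$ attaining $\lpr_j(g_i)$ has $\rk(f)\leq j$.

If $J_1\subseteq J$, then \eqref{eq:scalarone} gives $\ker\varphi=\Nrk(J)$. The map $\varphi$ is onto because every quasiscalar $\lambda$ satisfies $\rank(\bar f-\lambda)\leq2$ for some $f$. This is \cite[Lemma~4]{ScT} for finite classical groups, and in the Lie case one takes $\bar f=\pm1$ or $\diag(-1,\dots,-1,1)$.

Now let $J_1\not\subseteq J$, with $n_i$ bounded or not. Then $\lpr_0(g_i)\to0$. Write $g=cg'$ with $c$ central and $d(g_i',1)=\lpr_0(g_i)$. Then $g'\in\Nrk(J)$. This is immediate if $n_i$ is bounded, and follows from \eqref{eq:scalarone} otherwise. A central element $c_i\neq1$ has $d(c_i,1)\geq1$, since in the Lie case some root takes the value $2\pi$ at $x(c_i)$. So a central element of $G$ lies in $\Nrk(J)$ only if it is trivial almost everywhere. This proves (i).

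(ii) The groups $\Npr(J_1)$ and $\Nrk(J_1)$ consist of the elements of bounded projective rank and of bounded rank along $\U$. So the eigenvalue of largest multiplicity gives $A(J_1)\cong\prod_\U S(H_i)$.

For general $J$ we drop the index $i$. For $y\in X(J)$ let $\mu$ be the mean of all coordinates of $y$, and put $y^\circ\defeq y-\mu$ and $\psi(y)\defeq\exp(y^\circ)$. If $a$ dominates $y$, then truncating $y$ after $j$ coordinates shows that $\lpr_j(\psi(y))\leq2a_j$. So $\psi$ is a homomorphism into $\Npr(J)$. Conjugate elements have the same image in $A(J)$. Hence, by Lemma~\ref{lem:scalar}, $A(J)$ is generated by the images of $\psi$ and of the central elements $\zeta^r$, where $\zeta\defeq e^{2\pi\ii/n}$ and $r$ is a family of integers.

Let $Y$ be the vector space of families $x$ in $\R^n_0$ such that $(\nu_{j,1}(x))_j$ is a profile in $J$. By Lemma~\ref{lem:nu}(i), $\exp Y$ is the set of diagonal elements of $\Nrk(J)$.

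We claim that $y\in X(J)$ lies in $X_0(J)$ if and only if $y^\circ\in Y$. Suppose that $a$ dominates $y$ and its arithmetic means. Then $|\mu|\leq a_{n-1}$, so $2a$ dominates $y^\circ$ and its arithmetic means. Approximating $y^\circ$ by its first $j+1$ coordinates minus their mean gives $\nu_{j+1,1}(y^\circ)\leq2a_j$. Also $\nu_{0,1}(y^\circ)\leq2a_0$, so $y^\circ\in Y$.

Conversely, suppose that $a$ dominates $y$ and $\nu_{j,1}(y^\circ)\leq a_j$ for all $j$. Let $1\leq j<n/2$, and let $w$ attain $\nu_{j,1}(y^\circ)$. Some coordinate $v>j$ lies outside $\supp w$, so $|\mu|\leq2a_j$. Hence $|y^\circ_v|\leq3a_j$ for all $v>j$. The identity in the proof of Lemma~\ref{lem:nu} gives $|y_1^\circ+\dots+y_j^\circ|\leq5ja_j$. So the $j$-th arithmetic mean of $y$ has modulus at most $7a_j$, and therefore so do all later ones. Thus $y\in X_0(J)$, which proves the claim.

Now suppose that $\zeta^r\psi(y)=\exp x$ with $x\in Y$. Let $E$ be the set of coordinates $v$ with $|x_v|\geq1/2$ or $|y_v|\geq1/2$. By Lemma~\ref{lem:nu}(ii), $|E|$ is $J$-small. Also $\mu\to0$. So outside $E$ the coordinates of $x-y^\circ$ lie in $(-\pi,\pi)$ and in $2\pi(r/n+\Z)$. They therefore all equal $2\pi r'/n$ for one integer $r'\equiv r\pmod n$. As $x-y^\circ$ is bounded and has sum zero, $r'=O(|E|)$. Thus $r\in R(J)$.

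If $r=0$, then $r'=0$. In that case $x-y^\circ$ is bounded and its support has $J$-small size, so it lies in $Y$. Hence $y^\circ\in Y$, that is, $y\in X_0(J)$. Finally, if $r$ is $J$-small, then $\zeta^r=\psi(y)$ almost everywhere for $y\defeq-2\pi\sgn(r)(e_1+\dots+e_{|r|})$. We have obtained an exact sequence
\[
0\to X(J)/X_0(J)\to A(J)\to\Bigl(\prod\nolimits_\U\Z/n_i\Z\Bigr)\big/R(J)\to0.
\]
It splits because its left term is divisible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distr}]
We consider the normal subgroups of $G$ containing $\Npr(J_0)=\Cen(G)\Nrk(J_0)$. They form a modular lattice. It fails to be distributive exactly if there are distinct members $M_1,M_2,M_3$ with equal pairwise products and equal pairwise intersections $D$. In that case Theorem~\ref{thm:main}(iii) gives
\[
\ct(M_1)=\ct(M_1)\cap(\ct(M_2)\vee\ct(M_3))=\ct(D),
\]
and likewise for $M_2$ and $M_3$. So the lattice is distributive if and only if, for each $J\supseteq J_0$, the quotient $A'(J)$ of $A(J)$ by the image of $\Cen(G)$ has a distributive subgroup lattice. By Ore's theorem \cite{Ore}, this means that every $A'(J)$ is locally cyclic.

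If $n_i$ is bounded, all $A'(J)$ are trivial by Theorem~\ref{thm:ultra}(i). Otherwise $A'(J_1)\cong\prod_\U S(H_i)/\overline{\Cen(H_i)}$, and outside the unitary case every $A'(J)$ is trivial or isomorphic to $A'(J_1)$. In the listed cases $A'(J_1)$ is uncountable, so it is not locally cyclic. In all other cases it is finite cyclic.
\end{proof}

We close with two comparisons between the finite and the unitary case.

\begin{remark}\label{rmk:recover}
Let the $H_i$ be finite classical groups with $n_i\to\infty$. A profile is then just a family of integers. So every ideal satisfies $J^2=J$, and the ideals containing $J_0$ form a chain. Its largest proper member $J_{\max}$ consists of the families which are $o(n_i)$. The groups $\Nrk(J_{\max})$, $\Npr(J_{\max})$, $\Nrk(J_1)$ and $\Npr(J_1)$ are the groups $\Nrk$, $\Npr$, $N_1$ and $A_1$ of \cite[Theorem~1]{ScT}. The product decomposition in that theorem expresses that $A(J_1)\to A(J)$ is an isomorphism for $J_1\subseteq J\subseteq J_{\max}$.
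\end{remark}

\begin{remark}\label{rmk:dixmier}
In the unitary case let $J$ be generated by $J_0$ and the profile $a_{i,j}=1/(j+1)$ for $j<n_i$. Then $J^2\neq J$, so $\Nrk(J)$ is not perfect. The family $y_{i,v}=1/v$ lies in $X(J)$ but not in $X_0(J)$, since its arithmetic means are of order $(\log v)/v$. A linear functional on $X(J)/X_0(J)$ which does not vanish at $y$ is an analogue of a Dixmier trace. By Theorem~\ref{thm:ultra} it extends to a conjugation-invariant homomorphism $\Npr(J)\to\R$, which plays the role of a determinant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} H.~Ando and M.~Doucha, \emph{Lie theoretic approach to unitary groups of $C^*$-algebras}, arXiv:2312.01794.

\bibitem{Bass} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

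\bibitem{DT} P.~A.~Dowerk and A.~Thom, \emph{Bounded normal generation and invariant automatic continuity}, Adv. Math. \textbf{346} (2019), 124--169.

\bibitem{DFWW} K.~Dykema, T.~Figiel, G.~Weiss and M.~Wodzicki, \emph{Commutator structure of operator ideals}, Adv. Math. \textbf{185} (2004), 1--79.

\bibitem{EHST} P.~Ellis, S.~Hachtman, S.~Schneider and S.~Thomas, \emph{Ultraproducts of finite alternating groups}, RIMS K\^oky\^uroku \textbf{1619} (2008), 1--7.

\bibitem{HM} K.~H.~Hofmann and S.~A.~Morris, \emph{The structure of compact groups}, 2nd ed., de Gruyter, 2006.

\bibitem{Kal} N.~J.~Kalton, \emph{Trace-class operators and commutators}, J. Funct. Anal. \textbf{86} (1989), 41--74.

\bibitem{KS} N.~J.~Kalton and F.~A.~Sukochev, \emph{Symmetric norms and spaces of operators}, J. Reine Angew. Math. \textbf{621} (2008), 81--121.

\bibitem{LS} M.~W.~Liebeck and A.~Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. \textbf{154} (2001), 383--406.

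\bibitem{NS} N.~Nikolov and D.~Segal, \emph{Generators and commutators in finite groups; abstract quotients of compact groups}, Invent. Math. \textbf{190} (2012), 513--602.

\bibitem{Ore} O.~Ore, \emph{Structures and group theory II}, Duke Math. J. \textbf{4} (1938), 247--269.

\bibitem{Rob} L.~Robert, \emph{Normal subgroups of invertibles and of unitaries in a $C^*$-algebra}, arXiv:1603.01884.

\bibitem{ScT} J.~Schneider and A.~Thom, \emph{A note on the normal subgroup lattice of ultraproducts of finite quasisimple groups}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1929--1942. Statement numbers refer to arXiv:1709.06286 (September 2017).

\bibitem{StT} A.~Stolz and A.~Thom, \emph{On the lattice of normal subgroups in ultraproducts of compact simple groups}, Proc. Lond. Math. Soc. \textbf{108} (2014), 73--102.

\end{thebibliography}

\end{document}
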